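\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{$N$-body initial data sets beyond the weak-field regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct solutions of the vacuum Einstein constraint equations which contain specified regions of $N$ given asymptotically Euclidean solutions, under a separation condition involving only two bodies at a time. Each body is assigned a radius which depends neither on $N$ nor on the other bodies, and the gluing succeeds whenever the corresponding balls are disjoint. The total gravitational potential may be arbitrarily large. The data are of Bowen--York form between the bodies, and can be made exactly Kerr near infinity.
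\end{abstract}

\maketitle

\section{Introduction}

Gluing methods produce initial data for the relativistic many-body problem in which each body is an exact copy of a region chosen in advance. Chru\'sciel, Corvino and Isenberg \cite{CCI}, building on \cite{CD,CS}, showed that any $N$ asymptotically Euclidean bodies can be placed in one data set with a Kerr exterior, once their configuration has been dilated by a large enough factor. That factor depends on $N$ and on the whole configuration. It is chosen to make the field between the bodies nearly flat, so the total mass is nearly the sum of the individual masses. A cluster whose binding energy is comparable to its mass cannot be reached in this way. Here we show that the collective field need not be weak: it is enough that each body be far from its nearest neighbors.

The vacuum constraints for a metric $g$ and a symmetric two-tensor $K$ on a three-manifold are
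$$
\mathrm{Scal}(g)-|K|_g^2+(\tr_gK)^2=0,\qquad \operatorname{div}_gK-d\tr_gK=0 .
$$
All data sets are smooth, and $\delta$ is the Euclidean metric. Data on the complement $\Sigma$ of an open ball in $\R^3$ form an \emph{asymptotically Euclidean (AE) end} if, in suitable coordinates,
$$
\partial^\alpha(g_{ij}-\delta_{ij})=O(|x|^{-1-|\alpha|}),\qquad
\partial^\beta K_{ij}=O(|x|^{-2-|\beta|}),\qquad |\alpha|\le3,\ |\beta|\le2 .
$$

A \emph{body} is a vacuum AE end $(\Sigma,g,K)$ together with a precompact neighborhood $U$ of $\partial\Sigma$. We never alter the data on $U$, so anything may lie behind $\partial\Sigma$, including matter and further ends. Let $(m,p)$ be the ADM energy-momentum of the body. Its \emph{rest mass} is $m_*=\sqrt{m^2-|p|^2}$ if $m>|p|$, and we put $m_*=0$ otherwise. A \emph{state} of the body is a triple $(E,P,S)\in\R\times\R^3\times\R^3$ with
$$
E>\sqrt{m_*^2+|P|^2}.
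$$
These will be the energy, momentum and spin measured just outside the body after the gluing. To describe the field between the bodies we use the Bowen--York tensors \cite{BY}: with $r=|x|$ and $n=x/r$,
\begin{align*}
(\sigma_{P,S})_{ij}(x)={}&\frac{3}{2r^2}\big(P_in_j+P_jn_i-(\delta_{ij}-n_in_j)P\cdot n\big)\\
&+\frac3{r^3}\big((S\times n)_in_j+(S\times n)_jn_i\big).
\end{align*}

Our main result is the following.

\begin{theorem}\label{main}
Fix $0<\epsilon<1$. To every body in a state $(E,P,S)$ one can assign radii $R$ and $D\ge 64R/\epsilon$, depending only on the body, the state and $\epsilon$, so that the following holds.

Let $N$ be arbitrary. For $k=1,\dots,N$ let $(\Sigma_k,g^k,K^k,U_k)$ be a body in a state $(E_k,P_k,S_k)$, with radii $R_k$ and $D_k$. Let $c_1,\dots,c_N\in\R^3$ be any points such that
\begin{equation}\label{sep}
|c_j-c_k|\ge D_j+D_k\qquad(j\ne k).
\end{equation}
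Then there are numbers $\lambda_k\ge1$ and a vacuum data set $(M_{\rm ext},g,K)$ with one AE end, obtained from $\R^3$ by replacing each ball $\Omega_k=B(c_k,32R_k/\lambda_k^2)$ with a compact region containing $(U_k,g^k,K^k)$, which has these properties.
\begin{enumerate}
\item[(i)] Outside the balls $\Omega_k$ we have $(g,K)=(u^4\delta,u^{-2}\sigma)$, where
$$
\sigma=\sum_k\sigma_{\lambda_k^2P_k,S_k}(x-c_k),\qquad
u=1+\sum_k\frac{E_k}{2\lambda_k|x-c_k|}+w,\qquad w\ge0 .
$$
\item[(ii)] In the coordinates $y=\lambda_k^2(x-c_k)/R_k$, on $\{32\le|y|\le64\}$,
$$
\Big\|(R_k^{-2}g,R_k^{-1}K)-\Big(\Big(1+\frac{2E_k}{R_k|y|}\Big)\delta,\ \sigma_{P_k/R_k,0}\Big)\Big\|_{C^3\times C^2}\le\epsilon\frac{E_k}{R_k}.
$$
The angular momentum flux through $\partial\Omega_k$, taken about $c_k$, equals $S_k$.
\item[(iii)] $\dist_g(U_j,U_k)\ge(1-\epsilon)|c_j-c_k|$.
\item[(iv)] The ADM energy-momentum $(m,p)$ satisfies $m\ge|p|$. Take any vacuum AE end, for instance a slice of a Kerr space-time, whose energy-momentum $(m',p')$ satisfies $m'-m>|p'-p|$. Then $(g,K)$ can be modified, outside any prescribed compact set, to a vacuum data set which agrees with that end near infinity.
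\end{enumerate}
\end{theorem}

The radii are proportional to the scale of the body (Remark \ref{scale}). For Schwarzschild black holes at rest, for example, \eqref{sep} reads $|c_j-c_k|\ge C(m_j+m_k)$, with one constant for all $N$ and all mass ratios. The theorem places no bound on the Newtonian potential
$$
\Phi=\max_k\sum_{j\ne k}\frac{E_j}{|c_j-c_k|},
$$
and the $\lambda_k$ may be very large. Lengths near $c_k$ are stretched by the factor $\lambda_k^2$, so in a strong field the true distances greatly exceed the Euclidean ones. When $\Phi$ is small we obtain approximate additivity, with constants independent of $N$.

\begin{corollary}\label{weak}
There are absolute constants $\epsilon_0$ and $C$ such that, if $\Phi\le\epsilon\le\epsilon_0$ in Theorem \ref{main}, the data can be chosen with $\lambda_k\le1+\epsilon$, with $u\le1+C\epsilon$ outside the $\Omega_k$, and with
$$
\dist_g(U_j,U_k)\le(1+C\epsilon)|c_j-c_k|,\qquad
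\Big|m-\sum E_k\Big|+\Big|p-\sum P_k\Big|\le C\epsilon\sum E_k .
$$
In particular the end can be made Kerr, with energy $(1+2C\epsilon)\sum E_k$ and momentum $\sum P_k$.
\end{corollary}

Taking $P_k=p_k$ and $E_k$ slightly above $m_k$, and dilating a fixed configuration, gives the conclusion of \cite[Theorem 1]{CCI}, except that we do not track the rate at which the separation grows as $\epsilon\to0$. For $N$ equal bodies filling a cube of a cubic lattice, the corollary requires a spacing of order $N^{2/3}$. For data of the above form this order is necessary if the $\lambda_k$ are to remain bounded (Remark \ref{sharp}). Theorem \ref{main} needs only a spacing independent of $N$. The difference is most explicit for bodies at rest, and in that case we can also allow infinitely many of them.

\begin{corollary}\label{rest}
Take finitely or countably many bodies in states $(E_k,0,0)$. Suppose that the points $c_k$ satisfy \eqref{sep} and have no accumulation point, and that $\sum E_k/(1+|c_k|)<\infty$. Then there is a vacuum data set containing all the $(U_k,g^k,K^k)$ which, outside the balls $\Omega_k$, is the Brill--Lindquist data set
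$$
g=\Big(1+\sum_k\frac{a_k}{2|x-c_k|}\Big)^4\delta,\quad K=0,\qquad\text{where}\quad
a_k\Big(1+\sum_{j\ne k}\frac{a_j}{2|c_j-c_k|}\Big)=E_k .
$$
For finitely many bodies, with $d=\max|c_j-c_k|$, the ADM mass satisfies
\begin{equation}\label{bind}
m\le\max E_k+\Big(2d\sum E_k\Big)^{1/2}.
\end{equation}
\end{corollary}

Thus $N$ copies of any body of positive mass, filling a cube of a lattice of spacing $2D$, give $m=O(N^{2/3})$. All but a vanishing fraction of the sum of their masses is cancelled by binding energy. We make no claim about the absence of horizons around such a cluster, or about its evolution.

Several other $N$-body constructions have appeared since \cite{CCI}. Carlotto and Schoen \cite{CaS} confine the bodies to disjoint cones separated by flat space, and Shen and Wan \cite{SW2} use cones to prescribe the charges of each of $N$ collapsing regions. Hintz \cite{H} inserts finitely many sufficiently small bodies into a fixed background. The closest works to ours are that of Anderson, Corvino and Pasqualotto \cite{ACP} and an earlier paper of Shen and Wan \cite{SW1}. Both replace the poles of a Brill--Lindquist metric, possibly infinite in number, by regular data. The first is time-symmetric, and in its $N$-body statement the separation depends on $N$. The second assumes small total mass as well as large separation. In both, the exterior has $K=0$ and the potential of the other poles is small at each pole.

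We take from \cite{ACP,SW1} the idea of gluing into the poles of a conformally flat template. As in \cite{SW1}, we do so with the obstruction-free gluing theorem of Mao, Oh and Tao \cite{MOT}, which sharpens that of Czimek and Rodnianski \cite{CR}. That theorem accounts for the freedom in the choice of the exterior in (iv), and for the absence of a time-like hypothesis on the bodies; we do not claim these features as new. Our template is a truncated version of the puncture data of Brandt and Br\"ugmann \cite{BB}.

The new ingredient is Proposition \ref{local}, an a priori estimate for the template which uses no information about the size of the other punctures. A direct estimate of their effect would fail, since the momentum of the $j$-th body enters $\sigma$ multiplied by the uncontrolled factor $\lambda_j^2$. We use the Hamiltonian constraint instead. Positivity of $u$ bounds an integral of $|\sigma|^2u^{-7}$, and because $\sigma$ is biharmonic this bound can be made pointwise.

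\section{Preliminaries}

Throughout, $C$ denotes an absolute constant which may change from line to line. We write $B_r=B(0,r)$ and $A_r=\{r<|y|<2r\}$.

\subsection{Conformally Flat Data}
If $\sigma$ is symmetric and trace-free, then $(u^4\delta,u^{-2}\sigma)$ solves the vacuum constraints exactly when
\begin{equation}\label{conf}
\partial_j\sigma_{ij}=0,\qquad-\Delta u=\tfrac18|\sigma|^2u^{-7},
\end{equation}
with Euclidean norms and operators. Away from the origin, $\sigma_{P,S}$ is trace-free and divergence-free, and for every $r>0$
\begin{equation}\label{flux}
\frac1{8\pi}\int_{\partial B_r}\sigma_{P,S}\,n=P,\qquad
\frac1{8\pi}\int_{\partial B_r}x\times(\sigma_{P,S}\,n)=S .
\end{equation}
Its components are linear combinations of derivatives of $r$ and $1/r$. Hence they are \emph{biharmonic}: $\Delta^2\sigma_{P,S}=0$. The next lemma is proved by a standard argument; for harmonic functions see \cite{FS}.

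\begin{lemma}\label{bih}
If $h$ is biharmonic near $\overline B_r$, then
$$
\sup_{B_{r/2}}|\partial^\alpha h|\le C_\alpha r^{-|\alpha|}\Big(r^{-3}\int_{B_r}|h|^{1/4}\Big)^4 .
$$
\end{lemma}

\begin{proof}
Take $r=1$. Let $A$ be the maximum of $(1-|y|)^{12}|h(y)|$, attained at a point $y\in B_1$, and put $t=(1-|y|)/2$. On $B(y,t)$ we have $|h|\le At^{-12}$. The interior estimate $|h(y)|\le Ct^{-3}\int_{B(y,t)}|h|$ gives
$$
A=(2t)^{12}|h(y)|\le Ct^9(At^{-12})^{3/4}\int_{B_1}|h|^{1/4}=CA^{3/4}\int_{B_1}|h|^{1/4}.
$$
This bounds $h$ on $B_{3/4}$, and interior estimates then bound its derivatives on $B_{1/2}$.
\end{proof}

We write $\cN f=(4\pi|x|)^{-1}*f$. If $f\ge0$ is radial about $c$, Newton's theorem gives
\begin{equation}\label{newton}
\cN f(x)\le\min\Big\{\cN f(c),\ \frac{\|f\|_{L^1}}{4\pi|x-c|}\Big\}.
\end{equation}

\subsection{Global Charges}
Put $h=g-\delta$ and $\Pi=K-(\tr_\delta K)\delta$. On a coordinate sphere with unit normal $n$, consider the ten flux integrals
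\begin{gather*}
\frac1{16\pi}\int(\partial_ih_{ij}-\partial_jh_{ii})n_j,\qquad
\frac1{8\pi}\int\Pi n,\\
\frac1{16\pi}\int\big[y_l(\partial_ih_{ij}-\partial_jh_{ii})n_j-h_{lj}n_j+h_{ii}n_l\big],\qquad
\frac1{8\pi}\int y\times(\Pi n).
\end{gather*}
Following \cite{MOT}, we average them over the spheres in $A_r$, using a fixed smooth weight in $|y|/r$ of total mass one. This gives a vector $Q\in\R^{10}$, which is linear in $(h,K)$. Its entries are the energy, momentum, center of mass and angular momentum. (The charges in \cite{MOT} are $8\pi$ times ours.) We let $\|\cdot\|$ be the norm of $H^3\times H^2$ on the annulus in question.

Let $q\in\R\times\R^3$, $b>0$ and $R\ge1$. We say that vacuum data on $A_1$ or $A_{32}$ are \emph{of class} $\cC(q,b,R)$ if
$$
\|(g-\delta,K)\|\le bR^{-1},\qquad|Q-R^{-1}(q,0,0)|\le bR^{-3/2}.
$$

\begin{lemma}\label{ends}
For a vacuum AE end with energy-momentum $q$ there is a $b$ such that, for all large $R$, the rescaled data $(g_{ij}(Ry),RK_{ij}(Ry))$ are of class $\cC(q,b,R)$ on both $A_1$ and $A_{32}$.
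\end{lemma}

\begin{proof}
The norm bound is immediate. For the charges we argue as in \cite[Section 3.2]{CCI}. By the divergence theorem and the constraints, the difference of the fluxes through two spheres is the integral of a term which is $O(|x|^{-4})$ for energy and momentum, and $O(|x|^{-3})$ for the other six charges. At radius $R$ the fluxes are therefore $q+O(R^{-1})$ and $O(\log R)$ respectively. Rescaling multiplies them by $R^{-1}$ and $R^{-2}$.
\end{proof}

\subsection{Obstruction-Free Gluing}
We use the case $s=3$ of \cite[Theorem 1.7]{MOT}. The smoothness assertion is the persistence of regularity recorded in \cite[Remark 1.9]{MOT}.

\begin{theorem}[Mao--Oh--Tao]\label{mot}
For each $\Gamma>1$ there are $\epsilon_o,\mu_o,C_o>0$ with the following property. Let $(g_{\rm in},K_{\rm in})$ and $(g_{\rm out},K_{\rm out})$ be smooth vacuum data on $\overline A_1$ and $\overline A_{32}$, and write $Q_{\rm out}-Q_{\rm in}=(\Delta m,\Delta p,\Delta c,\Delta J)$. Suppose that
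\begin{gather*}
|\Delta p|<\Delta m<\epsilon_o^2,\qquad
\Delta m<\Gamma\sqrt{(\Delta m)^2-|\Delta p|^2},\qquad
|\Delta c|+|\Delta J|<\mu_o\Delta m,\\
\|(g_{\rm in}-\delta,K_{\rm in})\|^2+\|(g_{\rm out}-\delta,K_{\rm out})\|^2<\mu_o\Delta m .
\end{gather*}
Then there are smooth vacuum data $(g,K)$ on $\{1<|y|<64\}$ which agree with the given data on $A_1$ and $A_{32}$, and which satisfy $\|(g-\delta,K)\|^2<C_o\Delta m$.
\end{theorem}

\begin{lemma}\label{glue}
Let $q_{\rm out}-q_{\rm in}$ be future time-like and let $b>0$. There is an $R_0$ such that, for $R\ge R_0$, any data of class $\cC(q_{\rm in},b,R)$ on $A_1$ and any data of class $\cC(q_{\rm out},b,R)$ on $A_{32}$ are joined by vacuum data on $\{1<|y|<64\}$ with $|g-\delta|\le\frac12$.
\end{lemma}

\begin{proof}
We have $Q_{\rm out}-Q_{\rm in}=R^{-1}(q_{\rm out}-q_{\rm in},0,0)+O(R^{-3/2})$, and the squared norms of the data are $O(R^{-2})$. Take $\Gamma$ to be twice the Lorentz factor of $q_{\rm out}-q_{\rm in}$. All hypotheses of Theorem \ref{mot} then hold for large $R$, and $g-\delta=O(R^{-1/2})$ by Sobolev embedding.
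\end{proof}

\section{Constructing $N$-Body Initial Data from Punctures}

\subsection{Many-Puncture Initial Data Sets}\label{template}
Fix distinct points $c_1,\dots,c_N$ and parameters $(E_k,P_k,S_k,R_k)$ with
\begin{equation}\label{par}
|P_k|<E_k,\qquad|S_k|\le E_kR_k,\qquad 0<e_k:=E_k/R_k\le e_0 .
\end{equation}
Here $e_0$ is a small absolute constant, determined in the next two proofs. Fix a smooth function $\chi$ with $0\le\chi\le1$, which vanishes on $[0,\frac12]$ and equals one on $[1,\infty)$. For $\lambda\in[1,\infty)^N$ put
\begin{gather*}
a_k=\frac{E_k}{\lambda_k},\qquad\rho_k=\frac{R_k}{\lambda_k^2},\qquad
\psi=1+\sum_k\frac{a_k}{2|x-c_k|},\\
\sigma_k=\chi\Big(\frac{|x-c_k|}{\rho_k}\Big)\sigma_{\lambda_k^2P_k,S_k}(x-c_k),\qquad\sigma=\sum_k\sigma_k .
\end{gather*}
On the support of $\sigma_k$ we have $R_k\le2\lambda_k^2|x-c_k|$, so \eqref{par} gives
\begin{equation}\label{sigk}
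|\sigma_k|\le\frac{C\lambda_k^2E_k}{(\rho_k+|x-c_k|)^2}.
\end{equation}
We seek $u=\psi+w$, where $w\in C^2(\R^3)$ solves
\begin{equation}\label{lich}
-\Delta w=\tfrac18|\sigma|^2(\psi+w)^{-7},\qquad w\ge0,\qquad w\to0\ \text{ at infinity}.
\end{equation}
By \eqref{conf}, the \emph{template} $(u^4\delta,u^{-2}\sigma)$ is then vacuum outside the balls $B(c_k,\rho_k)$. We call it \emph{normalized} if $\lambda_k$ is the regular part of $u$ at $c_k$, that is, if
\begin{equation}\label{norm}
\lambda_k=T_k(\lambda):=1+\sum_{j\ne k}\frac{a_j}{2|c_j-c_k|}+w(c_k),\qquad k=1,\dots,N .
\end{equation}
In that case $E_k=a_k\lambda_k$ is the familiar expression for the mass of the $k$-th puncture \cite{BL,BB}.

\begin{proposition}\label{exist}
For every $\lambda$, problem \eqref{lich} has a unique solution, and $T=(T_1,\dots,T_N)$ is continuous. If $e_0$ is small enough, then $T$ has a fixed point in $[1,\infty)^N$.
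\end{proposition}

\begin{proof}
In this proof $C'$ may depend on the points and the parameters. The function $F(x,s)=\frac18|\sigma|^2(\psi+s)^{-7}$, extended by zero at the $c_k$, is locally Lipschitz on $\R^3\times[0,\infty)$ and non-increasing in $s$. For $\lambda$ in a bounded set it is at most a constant times $(1+|x|)^{-4}$.

Consider the map $w\mapsto\cN F(\cdot,w)$ on the non-negative continuous functions vanishing at infinity. It is continuous. Its image is bounded in $C^1$ and decays uniformly like $|x|^{-1}$, so it is precompact. Schauder's theorem gives a fixed point, which is $C^2$ on $\R^3$ and smooth away from the $c_k$. The solution is unique by the maximum principle. Uniqueness and the same compactness show that it depends continuously on $\lambda$.

Now let $\lambda\in[1,\Lambda]^N$. We claim that
\begin{equation}\label{sup}
w\le\Lambda/2+(\Lambda/2)^{-7}\cN\big(\tfrac18|\sigma|^2\big).
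\end{equation}
On the bounded open set where this fails, $u>\Lambda/2$. The difference of the two sides is therefore subharmonic there, and it vanishes on the boundary. So the set is empty.

By \eqref{sigk} and \eqref{newton},
$$
\cN(|\sigma_k|^2)(c_k)\le\frac{C\lambda_k^4E_k^2}{\rho_k^2}=C\lambda_k^8e_k^2,\qquad
\cN(|\sigma_j|^2)(c_k)\le\frac{C\lambda_j^6E_j^2}{R_j|c_j-c_k|}\quad(j\ne k).
$$
Since $|\sigma|^2\le2|\sigma_k|^2+2N\sum_{j\ne k}|\sigma_j|^2$ and $a_j\le E_j$, we obtain from \eqref{sup}
$$
1\le T_k(\lambda)\le C'+\big(\tfrac12+Ce_0^2\big)\Lambda+C'\Lambda^{-1},
$$
with $C'$ independent of $\Lambda$. Choose $e_0$ with $Ce_0^2\le\frac14$. Then $T$ maps $[1,\Lambda]^N$ into itself for large $\Lambda$, and Brouwer's theorem applies.
\end{proof}

Since $w=O(|x|^{-1})$, Schauder estimates on large annuli show that the template has an AE end. By the divergence theorem and \eqref{flux}, its energy-momentum is
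\begin{equation}\label{adm}
m=\sum_ka_k+\frac1{16\pi}\int_{\R^3}|\sigma|^2u^{-7},\qquad p=\sum_k\lambda_k^2P_k .
\end{equation}

\subsection{The Field near One Puncture}
The bound on $\lambda$ just obtained depends on the whole configuration, and we shall make no further use of it. Fix $k$, and drop this index from $E,P,S,R,e,\rho$ and $\lambda_k$. Define
$$
y=\frac{x-c_k}{\rho},\qquad v=\frac u\lambda,\qquad\tau_{ij}=\frac{\rho}{\lambda^4}\,\sigma_{ij}.
$$
In the coordinates $y$, the template $(g,K)$ satisfies
\begin{equation}\label{resc}
(R^{-2}g,R^{-1}K)=(v^4\delta,v^{-2}\tau).
\end{equation}
The term $a_k/(2|x-c_k|)$ contributes $e/(2|y|)$ to $v$. The term $\sigma_k$ contributes
$$
\tau_0=\chi(|y|)\,\sigma_{P/R,S/R^2}(y)
$$
to $\tau$. Neither contribution involves $\lambda$.

\begin{proposition}\label{local}
Let $e_0$ be small enough. Suppose that the template is normalized, and that $B(c_k,\rho/e^2)$ is disjoint from $B(c_j,\rho_j)$ for all $j\ne k$. Then on $\{1\le|y|\le64\}$
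$$
\Big\|v-1-\frac e{2|y|}\Big\|_{C^3}+\|\tau-\sigma_{P/R,S/R^2}\|_{C^2}\le Ce^2 .
$$
The constant $C$ is absolute. In particular it does not depend on the number, positions, energies, momenta or spins of the other punctures.
\end{proposition}

\begin{proof}
Put $L=e^{-2}$, $z=v-e/(2|y|)$ and $\tau_1=\tau-\tau_0$. We use only the following facts. The function $z$ is positive and $C^2$ on $\overline B_L$, and by \eqref{lich} and \eqref{norm}
\begin{equation}\label{zeq}
-\Delta z=\tfrac18|\tau|^2v^{-7},\qquad z(0)=1 .
\end{equation}
The tensor $\tau_1$ is biharmonic in $B_L$. Finally, $|\partial^\alpha\tau_0|\le Ce(1+|y|)^{-2}$ for $|\alpha|\le2$.

\emph{Step 1: the external part of $\tau$.} Green's formula in $B_L$ reads
$$
1=\frac1{4\pi L^2}\int_{\partial B_L}z+\frac1{4\pi}\int_{B_L}\Big(\frac1{|y|}-\frac1L\Big)(-\Delta z).
$$
Both terms are non-negative, and $|y|^{-1}-L^{-1}\ge L^{-1}$ on $B_{L/2}$. Moreover $z$ is superharmonic, so its mean over $B_{L/2}$ is at most one. Hence
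$$
\int_{B_{L/2}}|\tau|^2v^{-7}\le32\pi L,\qquad\int_{B_{L/2}}v\le CL^3 .
$$
By H\"older's inequality,
$$
\int_{B_{L/2}}|\tau|^{1/4}\le\Big(\int_{B_{L/2}}|\tau|^2v^{-7}\Big)^{1/8}\Big(\int_{B_{L/2}}v\Big)^{7/8}\le CL^{3-1/4}.
$$
The integral of $|\tau_0|^{1/4}$ over $B_{L/2}$ is at most $CL^{3-1/2}$, so the same bound holds with $\tau_1$ in place of $\tau$. Lemma \ref{bih} now gives, on $B_{L/4}$,
\begin{equation}\label{tau1}
|\partial^\alpha\tau_1|\le CL^{-1-|\alpha|}\quad(|\alpha|\le2),\qquad
|\tau|^2\le C\big(e^2(1+|y|)^{-4}+L^{-2}\big).
\end{equation}

\emph{Step 2: a lower bound for $v$.} Let $\ell=\kappa L$ with $0<\kappa\le\frac14$. Let $G$ solve $-\Delta G=16|\tau|^2$ in $B_\ell$ with zero boundary values. By \eqref{tau1}, $0\le G\le C(e^2+\kappa^2)$. Fix $\kappa$, and take $e_0$ small, so that $G\le\frac18$. Let $h$ be the harmonic function in $B_\ell$ with the same boundary values as $z$. Then $0<h\le z$, and we claim that
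$$
z\le h+G+\tfrac12 .
$$
Where this fails we have $v>\frac12$, so that $-\Delta z\le16|\tau|^2$ by \eqref{zeq}. Thus $z-h-G$ is subharmonic on that set and equals $\frac12$ on its boundary, which forces the set to be empty.

Evaluating at the origin gives $h(0)\ge\frac38$. By Harnack's inequality,
\begin{equation}\label{low}
v\ge z\ge h\ge\tfrac29\cdot\tfrac38=\tfrac1{12}\qquad\text{on }B_{\ell/2}.
\end{equation}

\emph{Step 3: the oscillation of $z$.} Let $f=-\Delta z$ on $B_{\ell/2}$ and $f=0$ elsewhere. By \eqref{zeq}, \eqref{tau1} and \eqref{low}, we have $0\le f\le C(e^2(1+|y|)^{-4}+L^{-2})$ on $B_{\ell/2}$. Therefore
$$
0\le\cN f\le C,\qquad|\nabla\cN f|\le C(e^2+L^{-1}).
$$
The function $H=z-\cN f$ is harmonic in $B_{\ell/2}$, with $H\ge-C$ and $H(0)\le1$. The gradient estimate for the positive harmonic function $H+C$ gives $|\nabla H|\le C/L$ on $B_{\ell/4}$. So $|\nabla z|\le Ce^2$ on $B_{\ell/4}$, and this ball contains $B_{100}$ if $e_0$ is small. Since $z(0)=1$, we get $\|z-1\|_{C^1(B_{100})}\le Ce^2$.

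On $\{\frac12\le|y|\le100\}$ the right side of \eqref{zeq} is now $O(e^2)$ in $C^1$. Schauder estimates give $z-1=O(e^2)$ in $C^2$ on a smaller annulus. There the right side is $O(e^2)$ in $C^2$, and a second application gives $z-1=O(e^2)$ in $C^3$ on $\{1\le|y|\le64\}$. The estimate for $\tau$ is contained in \eqref{tau1}.
\end{proof}

\subsection{Reduction to Schwarzschild Asymptotics}
We next adjust the end of a body so that it moves with the velocity required by its state.

\begin{proposition}\label{prep}
Let $(\Sigma,g,K,U)$ be a body in a state $(E,P,S)$. There are vacuum AE data on $\Sigma$ which agree with $(g,K)$ on $U$ and which, in suitable asymptotic coordinates, have energy-momentum $\theta(E,P)$ for some $0<\theta<1$.
\end{proposition}

\begin{proof}
Choose $\mu$ with $m_*<\mu<\sqrt{E^2-|P|^2}$, and consider the Schwarzschild space-time of mass $\mu$ in isotropic coordinates $(t,x)$. For $|\xi|<1$ the hypersurface $t=\xi\cdot x$ is, for large $|x|$, an AE end in the corresponding boosted coordinates. By Lorentz covariance of the ADM charges (see \cite{CD}), the energy-momenta of these ends run through all future time-like vectors of length $\mu$. Let $\xi_0$ correspond to $(\sqrt{\mu^2+|p|^2},p)$. Let $\xi_1$ correspond to $\theta(E,P)$, where $\theta=\mu/\sqrt{E^2-|P|^2}$.

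The definition of $m_*$ gives $\sqrt{\mu^2+|p|^2}>m$. By Lemmas \ref{ends} and \ref{glue}, we can therefore glue the body, outside $U$, to the slice $t=\xi_0\cdot x$.

Choose $\eta>0$ with $\max|\xi_i|+2\eta<1$. For any $r_1>0$ there is a smooth $\beta(r)\in[0,1]$ which vanishes for $r\le r_1$, equals one for large $r$, and satisfies $|r\beta'|\le\eta$. The function
$$
f(x)=\big((1-\beta(|x|))\xi_0+\beta(|x|)\xi_1\big)\cdot x
$$
has $|\nabla f|\le\max|\xi_i|+2\eta<1$. If $r_1$ is large, the graph $t=f(x)$ is space-like for $|x|\ge r_1$, and this part of it lies beyond the gluing region. Replacing the slice by this graph gives the required data.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
\emph{Choice of the radii.} Consider one body in a state $(E,P,S)$, and prepare its end by Proposition \ref{prep}. For $R\ge1$ put $e=E/R$. By \eqref{resc}, data satisfying the conclusion of Proposition \ref{local} obey, on $A_{32}$,
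\begin{equation}\label{model}
\Big\|(v^4\delta,v^{-2}\tau)-\Big(\Big(1+\frac{2e}{|y|}\Big)\delta,\ \sigma_{P/R,0}\Big)\Big\|_{C^3\times C^2}\le C\,\frac{E^2+|S|}{R^2}.
\end{equation}
The charges of the comparison pair are $R^{-1}(E,P,0,0)$, by direct computation and \eqref{flux}. So all vacuum data obeying \eqref{model} are of class $\cC((E,P),b,R)$, where $b$ depends only on the state. After increasing $b$, Lemma \ref{ends} shows that the rescaled prepared end is of class $\cC(\theta(E,P),b,R)$ on $A_1$ for large $R$. The flat data are of class $\cC(0,b,R)$.

Both $(1-\theta)(E,P)$ and $(E,P)$ are future time-like. By Lemma \ref{glue}, we can therefore fix $R$ so large that:
\begin{itemize}
\item $e\le\min\{e_0,\epsilon\}$, $|S|\le ER$, and the right side of \eqref{model} is at most $\epsilon e$;
\item the compact part $\Sigma^R$ of the prepared end inside the coordinate sphere of radius $R$ contains $U$;
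\item any vacuum data on $A_{32}$ obeying \eqref{model} can be joined, as in Lemma \ref{glue}, to the rescaled prepared end on $A_1$, and also to the flat data on $A_1$.
\end{itemize}
Then set
\begin{equation}\label{D}
D=\max\big\{Re^{-2},\ \epsilon^{-1}(64R+\diam\Sigma^R)\big\}.
\end{equation}
These choices involve only the body, its state and $\epsilon$.

\emph{The gluing.} Now take $N$ bodies and points satisfying \eqref{sep}. Proposition \ref{exist} provides a normalized template. Since $\lambda_k\ge1$, we have $\rho_k/e_k^2\le D_k$ and $64\rho_k\le D_k$. The balls $B(c_k,D_k)$ are disjoint, so Proposition \ref{local} applies at every $c_k$, and \eqref{model} holds there.

For each $k$, join the rescaled template on $A_{32}$ to the rescaled prepared end on $A_1$, undo the scaling \eqref{resc}, and attach $\Sigma_k^{R_k}$. This changes the template only inside $\Omega_k=B(c_k,32\rho_k)$, and it removes the region where the template is not vacuum. The result is a smooth vacuum data set which contains every $U_k$ and satisfies (i).

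The estimate in (ii) is \eqref{model}. If $Y$ is a rotation about $c_k$, the flux of $K(Y,\cdot)$ through $\partial\Omega_k$ with respect to $g$ equals the Euclidean flux of $\sigma(Y,\cdot)$. The $\sigma_j$ with $j\ne k$ are divergence-free in $\Omega_k$ and contribute nothing. By \eqref{flux}, $\sigma_k$ contributes the angular momentum $S_k$.

\emph{Distances.} Define $\Psi:M_{\rm ext}\to\R^3$ as follows. It sends the region replacing $\Omega_k$ to $c_k$. It is the identity outside the balls $B(c_k,D_k)$. In between, it preserves rays from $c_k$ and is affine in the radius. Outside the $\Omega_k$ we have $g\ge\delta$, and $32\rho_k\le\epsilon D_k$. So $\Psi$ has Lipschitz constant at most $(1-\epsilon)^{-1}$, which proves (iii).

\emph{The end.} Gluing in flat balls in place of the bodies gives complete vacuum data on $\R^3$ with the same end. The positive mass theorem \cite{W,PT} yields $m\ge|p|$. The rest of (iv) follows from Lemmas \ref{ends} and \ref{glue}, applied at an arbitrarily large radius. If this radius is large enough, the distances between the $U_k$ are unchanged.
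\end{proof}

\begin{remark}\label{scale}
Rescale a body by a factor $s$, and replace its state by $(sE,sP,s^2S)$. The radii $sR$ and $sD$ then have all the properties required above, because the rescaled data in the coordinates $y$ do not change.
\end{remark}

\begin{remark}
For (i), (ii) and (iv) we used only that the smaller balls $B(c_k,D_k/\lambda_k^2)$ are disjoint. Proposition \ref{exist} holds for arbitrary distinct points, so this weaker condition can replace \eqref{sep} in those assertions.
\end{remark}

\subsection{Proofs of the Corollaries}
\begin{proof}[Proof of Corollary \ref{weak}]
Put $r_k=R_k+|x-c_k|$ and $V=\sum E_k/r_k$. If $c_k$ is the center nearest to $x$, then $|x-c_j|\ge\frac12|c_j-c_k|$ for all $j$. Hence $V\le e_k+2\Phi\le3\epsilon$.

Let $\lambda\in[1,2]^N$. By \eqref{sigk}, $|\sigma|\le C\sum E_kr_k^{-2}$. Put $d_{jk}=R_j+|c_j-c_k|$. Where $r_j\le r_k$ we have $2r_k\ge d_{jk}$, and so $3r_k\ge r_j+d_{jk}$. By symmetry in $j$ and $k$,
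$$
|\sigma|^2\le C\sum_{j,k}E_jE_kf_{jk},\qquad f_{jk}=r_j^{-2}(r_j+d_{jk})^{-2}.
$$
The function $f_{jk}$ is radial about $c_j$, with $\|f_{jk}\|_{L^1}\le4\pi/d_{jk}$ and $\cN f_{jk}(c_j)\le(R_jd_{jk})^{-1}$. Thus $\cN f_{jk}\le2/(d_{jk}r_j)$ by \eqref{newton}. Since $\sum_kE_k/d_{jk}\le e_j+\Phi\le2\epsilon$ and $u\ge1$, we conclude that
\begin{equation}\label{wweak}
w\le\cN\big(\tfrac18|\sigma|^2\big)\le C\epsilon V\le C\epsilon^2,\qquad
\int_{\R^3}|\sigma|^2\le C\epsilon\sum E_k .
\end{equation}
It follows that $T_k(\lambda)\le1+\frac12\epsilon+C\epsilon^2\le1+\epsilon$ if $\epsilon_0$ is small. So $T$ has a fixed point in $[1,1+\epsilon]^N$, and we use it in the proof of Theorem \ref{main}.

Outside the $\Omega_k$ we have $\psi-1\le V$, and therefore $u\le1+C\epsilon$. The estimate for $(m,p)$ follows from \eqref{adm} and \eqref{wweak}, and the statement about Kerr then follows from (iv).

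To bound the distance, follow the segment from $c_j$ to $c_k$, going around each other ball $\Omega_l$ that it meets along an arc of a great circle. Such a detour adds at most $32\pi\rho_l\le\frac\pi2\epsilon D_l$ to the Euclidean length. When it occurs, a piece of the segment of length at least $D_l/2$ lies in $B(c_l,D_l)$, and these balls are disjoint. The part of the path between $\partial\Omega_j$ and $\partial\Omega_k$ thus has $g$-length at most $(1+C\epsilon)|c_j-c_k|$. By \eqref{D} and the bound $|g-\delta|\le\frac12$ in Lemma \ref{glue}, every point of $\partial\Omega_k$ lies within distance $\epsilon D_k$ of $U_k$. The same holds for $j$, and \eqref{sep} completes the proof.
\end{proof}

\begin{remark}\label{sharp}
For any normalized template, let $\Lambda=\max\lambda_k$. Then \eqref{norm} gives $\Lambda(\Lambda-1)\ge\Phi/2$. So the $\lambda_k$ can be bounded, or close to one, only if $\Phi$ is bounded, or small. For $N$ bodies of energy $E$ filling a cube of a lattice of spacing $s$, the potential $\Phi$ is comparable to $N^{2/3}E/s$.
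\end{remark}

\begin{proof}[Proof of Corollary \ref{rest}]
Here $\sigma=0$ and $w=0$, so that
$$
T_k(\lambda)=1+\sum_{j\ne k}\frac{E_j}{2\lambda_j|c_j-c_k|}\le T_k(1,1,\dots)<\infty .
$$
By dominated convergence, $T$ is a continuous self-map of the compact convex set $\prod_k[1,T_k(1,1,\dots)]$ with the product topology. It has a fixed point by the Schauder--Tychonoff theorem. The series for $\psi$ converges locally uniformly away from the $c_k$, and \eqref{norm} is the stated relation between $a_k$ and $E_k$. The proof of Proposition \ref{local} does not use finiteness of $N$, and the balls $\Omega_k$ form a locally finite family. We can therefore glue in each body as before.

For finite $N$ we have $m=\sum a_k$ and $a_k\le E_k$. Hence
$$
\sum_kE_k=\sum_ka_k\lambda_k\ge\frac1{2d}\sum_k\sum_{j\ne k}a_ja_k\ge\frac{m\,(m-\max E_k)}{2d},
$$
which implies \eqref{bind}.
\end{proof}

\end{document}
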